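\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\XX}{\mathfrak X}
\newcommand{\HH}{\mathscr H}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Hs}{\widetilde H_\eps}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{kor}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{From Short-Range to Contact Interactions in Two Dimensions\\
by Way of Separable Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Griesemer and Hofacker that
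$N$-body Schr\"odinger operators in the plane with rescaled pair potentials
converge in norm resolvent sense to a TMS Hamiltonian. A Poincar\'e inequality
reduces the problem to separable interactions, whose renormalization is a scalar
computation.
\end{abstract}

\section{Introduction}\label{sec1}

When the range of the forces between quantum particles is much smaller than their
wavelengths, it is customary to replace the forces by contact interactions. For
particles in the plane, Griesemer and Hofacker \cite{GH} justified this practice
by proving norm resolvent convergence to the TMS Hamiltonians of Dell'Antonio,
Figari and Teta \cite{DFT}. The purpose of this paper is to prove their theorem,
in full generality, by a simpler and self-contained argument.

Let $\HH=L^2(\R^{2N})$, $N\geq2$, and let $H_0=\sum_{n=1}^N(-\Delta_{x_n}/m_n)$
with masses $m_n>0$. We write $\II$ for the set of pairs $\sigma=(i,j)$, $i<j$,
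and $\mu_\sigma=m_im_j/(m_i+m_j)$. Given real-valued potentials
$V_\sigma\in L^1\cap L^2(\R^2)$, the operator
\begin{equation}\label{Heps}
  H_\eps:=H_0-\sum_{\sigma=(i,j)\in\II}g_{\eps,\sigma}\,\eps^{-2}\,
  V_\sigma\big((x_j-x_i)/\eps\big)
\end{equation}
is self-adjoint on $D(H_0)=H^2(\R^{2N})$ by the Kato--Rellich theorem. The
coupling constants are of the form
\begin{equation}\label{gdef}
  -\frac1{g_{\eps,\sigma}}=\mu_\sigma\big[a_\sigma\ln\eps+b_\sigma\big]
  +\delta_{\eps,\sigma},\qquad \lim_{\eps\to0}\delta_{\eps,\sigma}=0,
\end{equation}
where $a_\sigma>0$, $b_\sigma\in\R$, and
\begin{equation}\label{Vcond}
  c_\sigma:=\int V_\sigma(r)\dd r\leq 2\pi a_\sigma .
\end{equation}
In particular, $0<g_{\eps,\sigma}\leq C/|\ln\eps|$ for small $\eps$. We set
$\JJ:=\{\sigma\in\II\mid c_\sigma=2\pi a_\sigma\}$.

The limit is described by the following operators. As in \cite{GH}, we write
$z\in\rho(A)$ if $A+z$ has a bounded inverse, and $R_0(z):=(H_0+z)^{-1}$ for
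$z\in\rho(H_0)=\C\setminus(-\infty,0]$. Let $\XX_\sigma=L^2(\R^{2N-2})$ be the
Hilbert space of the system in which the pair $\sigma=(i,j)$ is merged into one
particle of mass $m_i+m_j$, and let $Q_\sigma\geq0$ be the kinetic energy of that
system. Restriction to the plane $x_i=x_j$ defines a trace operator $T_\sigma$
with values in $\XX_\sigma$, see \eqref{trace}. We put
\[
  G(z)_\sigma:=T_\sigma R_0(z),\qquad
  G(z):=(G(z)_\sigma)_{\sigma\in\JJ}:\HH\to\XX:=\bigoplus_{\sigma\in\JJ}\XX_\sigma .
\]
On the domain $D:=\bigoplus_{\sigma\in\JJ}D(\ln(Q_\sigma+1))\subset\XX$ we define
the operator matrix $\Theta(z)$ by
\begin{equation}\label{Theta}
  \Theta(z)_{\sigma\sigma}:=\theta_\sigma(Q_\sigma+z),\qquad
  \Theta(z)_{\sigma\nu}:=-T_\sigma G(\overline z)_\nu^*\quad(\sigma\neq\nu).
\end{equation}
The off-diagonal entries are bounded by Lemma~\ref{lm:trace}. In the diagonal
ones, with the principal branch of the logarithm and Euler's constant $\gamma$,
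\begin{equation}\label{theta}
\begin{aligned}
  \theta_\sigma(E)&:=\frac{\mu_\sigma}{4\pi}\Big(\ln E+\frac{\beta_\sigma}{\pi}\Big),\\
  \frac{\beta_\sigma}{2\pi}&:=\ln\frac{\sqrt{\mu_\sigma}}2+\gamma
  -\frac{2\pi b_\sigma}{c_\sigma}
  +\frac1{c_\sigma^2}\iint V_\sigma(r)V_\sigma(r')\ln|r-r'|\dd r\dd r' .
\end{aligned}
\end{equation}
We use the notation \eqref{theta} for every pair with $c_\sigma\neq0$.

\begin{theorem}[Griesemer--Hofacker]\label{thm}
Let $H_\eps$ be given by \eqref{Heps}--\eqref{Vcond}, where
$V_\sigma\in L^1\cap L^2(\R^2)$ and $\int|r|^{2s}|V_\sigma(r)|\dd r<\infty$ for
some $s>0$ and all $\sigma\in\II$. Then there is a self-adjoint operator $H$,
bounded from below, such that $H_\eps\to H$ in norm resolvent sense as
$\eps\to0$. A point $z\in\rho(H_0)$ lies in $\rho(H)$ exactly when
$\Theta(z):D\to\XX$ has a bounded inverse, and in that case
\begin{equation}\label{Krein}
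  (H+z)^{-1}=R_0(z)+G(\overline z)^*\,\Theta(z)^{-1}G(z).
\end{equation}
\end{theorem}

\noindent\emph{Remarks:}
\begin{enumerate}
\item This contains Theorem 1.1 of \cite{GH}, with the same operator $\Theta(z)$.
The further hypothesis $V_\sigma(-r)=V_\sigma(r)$ made there is not needed.
\item The proof shows that $\|(H_\eps+z)^{-1}-(H+z)^{-1}\|=O(\eta_\eps)$ for each
$z\in\rho(H)$, where
\[
  \eta_\eps:=|\ln\eps|^{-1}+\sum_{\sigma\in\JJ}|\delta_{\eps,\sigma}| .
\]
\end{enumerate}

The proof in \cite{GH} factorizes the potentials and inverts the resulting
Birman--Schwinger matrix on a space that retains the relative coordinates. The
diagonal entries of this matrix require an operator-valued singular perturbation
expansion. The off-diagonal entries are treated with Green's functions in six and
eight dimensions, three cutoffs, and a commutator argument. The formula
\eqref{Krein} is then extracted from a degenerate limit and extended to all $z$ by
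a theorem from \cite{CFP}. A Birman--Schwinger matrix also underlies the work of
Gu, Quastel and Tsai \cite{GQT}, who obtained strong resolvent convergence for
equal masses and a class of smooth, non-negative potentials of compact support.
Their method and results are used in recent work on the stochastic heat flow
\cite{Su,LW}.

We avoid this matrix by showing beforehand that each potential $V$ may be replaced
by the rank-one operator $|V\rangle\langle V|/\int V$. This reduction is the main
point of the paper. After it, the matrix to be inverted is self-adjoint, its
diagonal entries are monotone scalar functions of $Q_\sigma$, and a single Schur
test gives both the boundedness and the convergence that we need off the diagonal.

Several ingredients come from earlier work. The rank-one operator is the separable
approximation of Ernst, Shakin and Thaler \cite{EST}, formed with the constant
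function. It reflects the fact that the two-dimensional Birman--Schwinger operator
has a singular part of rank one \cite{Si}, \cite[Chapter I.5]{AGHH}. Separable
regularizations of the planar $N$-body problem, in the form of momentum cutoffs,
were shown to converge in strong resolvent sense in \cite{DFT,DR}. Norm resolvent
convergence of separable interactions was proved for a three-body model in $\R^3$
in \cite{BCFT}. Our Schur test is a weighted version of \cite[Lemma 3.1]{DFT},
with the test function used in \cite[Lemma 4.6]{GH}, and the bound \eqref{K0} on
the Green's function is used in \cite[Lemma 4.1]{GH} as well. Finally,
Section~\ref{sec5} is related to \cite{GH2}, where Hardy's inequality and H\"older
continuity show that short-range potentials act weakly on antisymmetric functions.

Section~\ref{sec2} introduces the separable Hamiltonian. Its limit is computed in
Sections~\ref{sec3} and~\ref{sec4}, and it is compared with $H_\eps$ in
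Section~\ref{sec5}. The proof of Theorem~\ref{thm} is completed in
Section~\ref{sec6}.

Throughout, $C$ denotes positive constants that do not depend on $\eps$,
``invertible'' means that there is a bounded inverse, and $O(\cdot)$ for operators
refers to the operator norm. Since $V_\sigma\in L^1$, we may and do assume that
$0<s<1$.

\section{Separable interactions and outline of the proof}\label{sec2}

For a pair $\sigma=(i,j)$ we write $\psi\in\HH$ as $\psi(r,X)$, where $r=x_j-x_i$
and $X\in\R^{2N-2}$ consists of the center of mass of the pair and the positions
of the other particles. The momenta conjugate to $r$ and $X$ are
\[
  k_\sigma=\frac{m_ip_j-m_jp_i}{m_i+m_j},\qquad
  P_\sigma=\big(p_i+p_j,(p_n)_{n\neq i,j}\big).
\]
Both changes of variables preserve Lebesgue measure. We identify functions of
$p=(p_1,\ldots,p_N)$ with the corresponding Fourier multipliers. Thus $H_0$ is
the function
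\[
  h:=\sum_{n=1}^N\frac{p_n^2}{m_n}=\frac{k_\sigma^2}{\mu_\sigma}+Q_\sigma,
  \qquad\text{where}\quad
  Q_\sigma=\frac{(p_i+p_j)^2}{m_i+m_j}+\sum_{n\neq i,j}\frac{p_n^2}{m_n}.
\]
The trace $T_\sigma\psi=\psi(0,\cdot)$ is defined by
\begin{equation}\label{trace}
  \widehat{T_\sigma\psi}(P_\sigma):=\frac1{2\pi}\int\widehat\psi(k_\sigma,P_\sigma)\dd k_\sigma
\end{equation}
for all $\psi\in\HH$ such that $\int|\widehat\psi|\dd k_\sigma$ is square
integrable in $P_\sigma$.

\emph{In Sections \ref{sec2}--\ref{sec5} we assume that $c_\sigma\neq0$ for all
$\sigma\in\II$.} This restriction is removed in Section~\ref{sec6}. Let
\[
  W_\sigma:=V_\sigma/c_\sigma,\qquad
  \chi_\sigma(k):=\int e^{ik\cdot r}\,W_\sigma(r)\dd r,\qquad
  \chi_{\eps,\sigma}(p):=\chi_\sigma(\eps k_\sigma).
\]
Then $\chi_\sigma\in L^2\cap L^\infty(\R^2)$. From $\int W_\sigma=1$ and
$|e^{ik\cdot r}-1|\leq2|k|^s|r|^s$ we obtain
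\begin{equation}\label{chi}
  |\chi_{\eps,\sigma}|\leq C,\qquad |\chi_{\eps,\sigma}-1|\leq C\eps^sh^{s/2}.
\end{equation}
The averaged trace $T_{\eps,\sigma}:=T_\sigma\chi_{\eps,\sigma}$ acts by
\[
  (T_{\eps,\sigma}\psi)(X)=\int W_\sigma(r)\,\psi(\eps r,X)\dd r ,
\]
and it is bounded for fixed $\eps$ because $W_\sigma\in L^2$. Let
$T_\eps:=(T_{\eps,\sigma})_{\sigma\in\II}$, which maps $\HH$ to
$\XX_\II:=\bigoplus_{\sigma\in\II}\XX_\sigma$, and let $\lambda_\eps$ be the
diagonal matrix with entries $g_{\eps,\sigma}c_\sigma$. The separable Hamiltonian
is
\[
  \Hs:=H_0-T_\eps^*\lambda_\eps T_\eps,\qquad D(\Hs)=D(H_0).
\]
The proof rests on two identities for this operator.

The first is the variance formula
$\int W|\ph|^2-|\int W\ph|^2=\frac12\iint W(r)W(r')|\ph(r)-\ph(r')|^2$, which
holds for real $W$ with $\int W=1$, whether or not $W$ changes sign. For
$\psi\in D(H_0)$ it gives
\begin{equation}\label{variance}
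  \langle\psi,(\Hs-H_\eps)\psi\rangle
  =\sum_{\sigma\in\II}\frac{g_{\eps,\sigma}c_\sigma}2
  \iiint W_\sigma(r)W_\sigma(r')\,|\psi(\eps r,X)-\psi(\eps r',X)|^2\dd r\dd r'\dd X .
\end{equation}
These integrals only measure the oscillation of $\psi$ on the scale $\eps$. We
shall bound them by $C\langle\psi,(\Hs+z_0)\psi\rangle$ for a suitable $z_0$.
Since $g_{\eps,\sigma}\to0$, the operators $H_\eps$ and $\Hs$ then have the same
limit.

The second identity is a resolvent formula. Recall that if $Y$ and $Z$ are bounded
operators in opposite directions between two Hilbert spaces, then $1+YZ$ is
invertible if and only if $1+ZY$ is, and
\begin{equation}\label{YZ}
  (1+YZ)^{-1}=1-Y(1+ZY)^{-1}Z,
\end{equation}
as one checks by multiplying out. For $z>0$ let
\[
  G_\eps(z):=T_\eps R_0(z),\qquad
  \Theta_\eps(z):=\lambda_\eps^{-1}-T_\eps R_0(z)T_\eps^* .
\]
With $Y=-T_\eps^*\lambda_\eps$ and $Z=G_\eps(z)$ we have $1+YZ=(\Hs+z)R_0(z)$ and
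$1+ZY=\Theta_\eps(z)\lambda_\eps$. Hence, if $\Theta_\eps(z)$ is invertible, then
$z\in\rho(\Hs)$ and
\begin{equation}\label{sepres}
  (\Hs+z)^{-1}=R_0(z)+G_\eps(z)^*\,\Theta_\eps(z)^{-1}G_\eps(z).
\end{equation}
We shall see that each factor in \eqref{sepres} converges in norm.

\section{Trace estimates and the limit of $G_\eps(z)$}\label{sec3}

Let $f$ be a bounded measurable function of $p$. By \eqref{trace} and the
Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
  \|T_\sigma f\|^2\leq\frac1{4\pi^2}\,\sup_{P_\sigma}\int|f|^2\dd k_\sigma .
\end{equation}
The right side is finite, for example, if $(1+h)f$ is bounded. In that case we
write $fT_\nu^*:=(T_\nu\overline f)^*$. This operator maps $w\in\XX_\nu$ to the
function with Fourier transform $(2\pi)^{-1}f(p)\widehat w(P_\nu)$. In particular,
$G(\overline z)_\nu^*=R_0(z)T_\nu^*$.

\begin{lemma}\label{lm:trace}
Let $\sigma\neq\nu$, let $0\leq t<1/2$, and suppose that $(1+h)f$ is bounded. Then
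$fT_\nu^*$ maps $\XX_\nu$ into $D(T_\sigma)$ and
\[
  \|T_\sigma fT_\nu^*\|\leq C_t\,\sup_p\big(h^{1-t}Q_\sigma^{\,t}\,|f|\big),
\]
where $C_t$ depends only on $t$ and the masses.
\end{lemma}

\begin{proof}
We may assume that the supremum equals one. Choose a particle $j$ that belongs to
$\sigma$ but not to $\nu$, and a particle $l$ that belongs to $\nu$ but not to
$\sigma$. Then $p_l$ is a component of $P_\sigma$, $p_j$ is a component of
$P_\nu$, and $\dd p=\dd p_j\dd P_\sigma=\dd p_l\dd P_\nu$. With $m:=\max_nm_n$ we
have $h\geq(p_j^2+p_l^2)/m$ and $Q_\sigma\geq p_l^2/m$, so that
\[
  |f|\leq mL,\qquad L:=|p_l|^{-2t}(p_j^2+p_l^2)^{t-1}.
\]
Polar coordinates and the substitution $u=|p_j|/|p_l|$ give
\[
  \int L\,\frac{|p_l|}{|p_j|}\dd p_j=\int L\,\frac{|p_j|}{|p_l|}\dd p_l
  =2\pi\int_0^\infty(1+u^2)^{t-1}\dd u=:I_t<\infty .
\]
Therefore, for $v\in\XX_\sigma$ and $w\in\XX_\nu$,
\begin{align*}
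  \int L\,|\widehat v(P_\sigma)|\,|\widehat w(P_\nu)|\dd p
  &\leq\Big(\int L\,\frac{|p_l|}{|p_j|}\,|\widehat v(P_\sigma)|^2\dd p\Big)^{1/2}
       \Big(\int L\,\frac{|p_j|}{|p_l|}\,|\widehat w(P_\nu)|^2\dd p\Big)^{1/2}\\
  &=I_t\,\|v\|\,\|w\|.
\end{align*}
By duality, $\int|f|\,|\widehat w(P_\nu)|\dd k_\sigma$ has norm at most
$mI_t\|w\|$ in $L^2(\mathrm dP_\sigma)$. This proves both claims.
\end{proof}

For $z>0$ let $B_\eps(z)$ and $B(z)$ be the operator matrices on $\XX_\II$ with
vanishing diagonal and with entries
\[
  B_\eps(z)_{\sigma\nu}:=T_\sigma\,
  \frac{\chi_{\eps,\sigma}\overline{\chi_{\eps,\nu}}}{h+z}\,T_\nu^*,\qquad
  B(z)_{\sigma\nu}:=T_\sigma\,\frac1{h+z}\,T_\nu^*\qquad(\sigma\neq\nu).
\]
They are bounded by Lemma~\ref{lm:trace} and symmetric by Fubini's theorem. The
off-diagonal part of $\Theta_\eps(z)$ is $-B_\eps(z)$, and that of $\Theta(z)$ is
the $\JJ\times\JJ$ block of $-B(z)$.

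\begin{kor}\label{cor:off}
There is a constant $K>0$ such that $\|B_\eps(z)\|,\|B(z)\|\leq K$ for all
$\eps,z>0$. Moreover, for fixed $z>0$ and all $\sigma,\nu\in\II$,
\begin{align}
  G_\eps(z)_\sigma-G(z)_\sigma&=O(\eps^s),\label{Glim}\\
  \one_{\{Q_\sigma\leq1/\eps\}}\big(B_\eps(z)-B(z)\big)_{\sigma\nu}&=O(\eps^{s/2}).\label{Blim}
\end{align}
\end{kor}

\begin{proof}
The uniform bound is Lemma~\ref{lm:trace} with $t=0$. By \eqref{CS} and
\eqref{chi}, the squared norm of the left side of \eqref{Glim} is at most
$C\eps^{2s}\int(k^2/\mu_\sigma+z)^{s-2}\dd k$, and this integral is finite. For
$\sigma\neq\nu$, the left side of \eqref{Blim} equals $T_\sigma fT_\nu^*$ with
\[
  f=\one_{\{Q_\sigma\leq1/\eps\}}\,
  \frac{\chi_{\eps,\sigma}\overline{\chi_{\eps,\nu}}-1}{h+z}.
\]
By \eqref{chi}, $h^{1-s/2}Q_\sigma^{s/2}|f|\leq C\eps^{s/2}$. So \eqref{Blim}
follows from Lemma~\ref{lm:trace} with $t=s/2$.
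\end{proof}

\section{Convergence of $\Theta_\eps(z)^{-1}$}\label{sec4}

By \eqref{trace}, the diagonal entries of $\Theta_\eps(z)$ are the multipliers
$\theta_{\eps,\sigma}(Q_\sigma+z)$, where
\begin{equation}\label{thetaeps}
  \theta_{\eps,\sigma}(E):=\frac1{g_{\eps,\sigma}c_\sigma}
  -\frac1{4\pi^2}\int\frac{|\chi_\sigma(\eps k)|^2}{k^2/\mu_\sigma+E}\dd k,\qquad E>0 .
\end{equation}
Note that $\theta_{\eps,\sigma}$ is an increasing function of $E$.

\begin{lemma}\label{lm:diag}
Uniformly in $0<\eps<1$ and $E>0$,
\[
  \theta_{\eps,\sigma}(E)
  =\mu_\sigma\Big(\frac{a_\sigma}{c_\sigma}-\frac1{2\pi}\Big)|\ln\eps|
  +\theta_\sigma(E)-\frac{\delta_{\eps,\sigma}}{c_\sigma}+O\big((\eps^2E)^s\big).
\]
\end{lemma}

\begin{proof}
We omit the index $\sigma$ and set $\kappa:=\eps\sqrt{\mu E}$. In $\R^2$ the
operator $(-\Delta+\kappa^2)^{-1}$ has the kernel $(2\pi)^{-1}K_0(\kappa|r-r'|)$,
where $K_0>0$ is the modified Bessel function. After scaling, the term subtracted
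in \eqref{thetaeps} is therefore
\begin{equation}\label{K0int}
  \mu\,\langle W,(-\Delta+\kappa^2)^{-1}W\rangle
  =\frac{\mu}{2\pi}\iint W(r)W(r')K_0(\kappa|r-r'|)\dd r\dd r' .
\end{equation}
The integral converges absolutely because $|W|\in L^2$. The function $K_0$ is
bounded on $[1,\infty)$, and $K_0(x)=-\ln(x/2)-\gamma+O(x^2|\ln x|)$ as $x\to0$
\cite[9.6.13, 9.7.2]{AS}. Hence
\begin{equation}\label{K0}
  |K_0(x)+\ln(x/2)+\gamma|\leq Cx^{2s}\qquad\text{for all }x>0 .
\end{equation}
Since $\int W=1$ and $\iint|W(r)W(r')|\,|r-r'|^{2s}\dd r\dd r'<\infty$, it follows
that the integral in \eqref{theta} converges absolutely and that \eqref{K0int}
equals
\[
  -\frac\mu{2\pi}\Big(\ln\frac\kappa2+\gamma
  +\iint W(r)W(r')\ln|r-r'|\dd r\dd r'\Big)+O(\kappa^{2s}).
\]
The lemma follows by inserting this and \eqref{gdef} into \eqref{thetaeps}.
\end{proof}

From now on, $z_0>0$ is any fixed number so large that $\theta_\sigma(z_0)>2K$ for
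all $\sigma\in\JJ$. Then $\Theta(z_0)$ is self-adjoint on $D$ and
$\Theta(z_0)\geq K$. We can therefore define the bounded self-adjoint operator
\begin{equation}\label{R}
  R:=R_0(z_0)+G(z_0)^*\,\Theta(z_0)^{-1}G(z_0)\ \geq\ R_0(z_0).
\end{equation}

\begin{prop}\label{prop:sep}
For small $\eps$ we have $\|\Theta_\eps(z_0)^{-1}\|\leq1/K$, the operator
$\Hs+z_0$ is positive and invertible, and $(\Hs+z_0)^{-1}=R+O(\eta_\eps)$.
\end{prop}

\begin{proof}
We first show that for small $\eps$, uniformly in $E\geq z_0$,
\begin{equation}\label{scalar}
  |\theta_{\eps,\sigma}(E)|\geq2K\qquad\text{and}\qquad
  \frac1{\theta_{\eps,\sigma}(E)}=
  \begin{cases}1/\theta_\sigma(E)+O(\eta_\eps)&\text{if }\sigma\in\JJ,\\
  O(\eta_\eps)&\text{if }\sigma\notin\JJ.\end{cases}
\end{equation}
If $c_\sigma<0$, then
$\theta_{\eps,\sigma}(E)\leq(g_{\eps,\sigma}c_\sigma)^{-1}\leq-|\ln\eps|/C$. If
$0<c_\sigma<2\pi a_\sigma$, then
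$\theta_{\eps,\sigma}(E)\geq\theta_{\eps,\sigma}(z_0)\geq|\ln\eps|/C$ by
Lemma~\ref{lm:diag}. If $\sigma\in\JJ$, that lemma gives
$\theta_{\eps,\sigma}=\theta_\sigma+O(\eta_\eps)$ on $[z_0,1/\eps]$. In
particular, both functions exceed $|\ln\eps|/C$ at $E=1/\eps$ and hence, by
monotonicity, on all of $[1/\eps,\infty)$. This proves \eqref{scalar}.

For $z\geq z_0$ let $\Gamma_\eps(z)$ be the diagonal matrix with entries
$\theta_{\eps,\sigma}(Q_\sigma+z)^{-1}$. By \eqref{scalar} its norm is at most
$1/(2K)$. Thus $\Theta_\eps(z)=\Gamma_\eps(z)^{-1}-B_\eps(z)$ has the inverse
\begin{equation}\label{Neumann}
  \Theta_\eps(z)^{-1}=\big(1-\Gamma_\eps(z)B_\eps(z)\big)^{-1}\Gamma_\eps(z),
\end{equation}
of norm at most $1/K$. By \eqref{sepres}, $[z_0,\infty)\subset\rho(\Hs)$. This
means that $\Hs+z_0$ is positive and invertible.

Now let $z=z_0$ and drop it from the notation. Let $\Gamma$ be the diagonal matrix
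on $\XX_\II$ with entries $\theta_\sigma(Q_\sigma+z_0)^{-1}$ for $\sigma\in\JJ$
and zero otherwise. By \eqref{scalar}, $\Gamma_\eps=\Gamma+O(\eta_\eps)$. We also
have $\Gamma(B_\eps-B)=O(\eta_\eps)$: where $Q_\sigma\leq1/\eps$ we use
\eqref{Blim}, and where $Q_\sigma>1/\eps$ we use
$|\Gamma_{\sigma\sigma}|\leq C/|\ln\eps|$ and $\|B_\eps-B\|\leq2K$. Hence
$\Gamma_\eps B_\eps=\Gamma B+O(\eta_\eps)$. Both products have norm at most $1/2$,
so \eqref{Neumann} yields
\[
  \Theta_\eps(z_0)^{-1}=\sum_{n=0}^\infty(\Gamma B)^n\,\Gamma+O(\eta_\eps).
\]
In this series each $B$ stands between two factors $\Gamma$, so only its
$\JJ\times\JJ$ block contributes. The series is thus the Neumann series of
$\Theta(z_0)^{-1}$, extended by zero from $\XX$ to $\XX_\II$. In view of
\eqref{sepres} and \eqref{Glim}, the proof is complete.
\end{proof}

\section{Comparison of $H_\eps$ and $\Hs$}\label{sec5}

We estimate \eqref{variance} in terms of $F_\eps(H_0)$, where
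\[
  F_\eps(E):=\min\big(E,\ \eps^{2s}E^{1+s}\big),\qquad E\geq0 .
\]
This is the kinetic energy with momenta below $1/\eps$ damped. The first lemma, a
Poincar\'e inequality, shows that it still controls oscillations on the scale
$\eps$. The second shows that it is controlled by $\Hs$, uniformly in $\eps$.

\begin{lemma}\label{lm:Poincare}
Let $W=W_\sigma$. For all $\eps>0$ and $\ph\in H^2(\R^2)$,
\[
  \iint|W(r)W(r')|\,|\ph(\eps r)-\ph(\eps r')|^2\dd r\dd r'
  \leq C\int F_\eps(k^2)\,|\widehat\ph(k)|^2\dd k .
\]
\end{lemma}

\begin{proof}
The inequality for $\ph$ and $\eps$ is the same as the one for $\ph(\eps\,\cdot)$
and $1$. So let $\eps=1$. By the triangle inequality it suffices to treat the two
cases where $\widehat\ph$ is supported in $|k|\leq1$ or in $|k|\geq1$.

In the first case the Cauchy--Schwarz inequality gives
\[
  |\ph(r)-\ph(r')|^2\leq\frac1{4\pi^2}
  \int\frac{|e^{ik\cdot(r-r')}-1|^2}{|k|^{2+2s}}\dd k\
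  \int|k|^{2+2s}|\widehat\ph(k)|^2\dd k .
\]
The first integral is finite because $0<s<1$, and by scaling it equals
$C|r-r'|^{2s}$. This is integrable against $|W(r)W(r')|$.

In the second case the Sobolev embedding $H^1(\R^2)\subset L^4(\R^2)$ bounds the
left side by
\[
  4\|W\|_{L^1}\int|W|\,|\ph|^2\dd r\leq4\|W\|_{L^1}\|W\|_{L^2}\|\ph\|_{L^4}^2
  \leq C\int k^2\,|\widehat\ph(k)|^2\dd k .\qedhere
\]
\end{proof}

\begin{lemma}\label{lm:apriori}
For small $\eps$ and all $\psi\in D(H_0)$,
\[
  \langle\psi,F_\eps(H_0)\psi\rangle\leq C\,\langle\psi,(\Hs+z_0)\psi\rangle .
\]
\end{lemma}

\begin{proof}
Let $f:=F_\eps(h)^{1/2}$. Since $s<1$, we have
$f^2/(h+z_0)^2\leq\eps^{2s}h^{s-1}\leq C\eps^{2s}|k_\sigma|^{2s-2}$. Hence, by
\eqref{CS},
\[
  \|G_\eps(z_0)_\sigma f\|^2\leq C\int|\chi_\sigma(\eps k)|^2\,\eps^{2s}|k|^{2s-2}\dd k
  =C\int|\chi_\sigma(k)|^2\,|k|^{2s-2}\dd k .
\]
The last integral does not depend on $\eps$, and it is finite because
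$\chi_\sigma\in L^2\cap L^\infty$. Now let $\ph:=f\psi$. From $f^2\leq h$ we see
that $\ph\in D(f)$ and that $\langle f\ph,R_0(z_0)f\ph\rangle\leq\|\ph\|^2$. By
\eqref{sepres} and Proposition~\ref{prop:sep},
\[
  \langle f\ph,(\Hs+z_0)^{-1}f\ph\rangle
  \leq\|\ph\|^2+K^{-1}\|G_\eps(z_0)f\ph\|^2\leq C\|\ph\|^2 .
\]
As $\Hs+z_0$ is positive, the Cauchy--Schwarz inequality now gives
\[
  \|\ph\|^4=\langle f\ph,\psi\rangle^2\leq C\|\ph\|^2\,\langle\psi,(\Hs+z_0)\psi\rangle .
\]
This is the assertion, because $\|\ph\|^2=\langle\psi,F_\eps(H_0)\psi\rangle$.
\end{proof}

\begin{prop}\label{prop:comp}
For small $\eps$ the operator $H_\eps+z_0$ is positive and invertible, and
\begin{equation}\label{conv}
  (H_\eps+z_0)^{-1}=R+O(\eta_\eps).
\end{equation}
\end{prop}

\begin{proof}
In \eqref{variance} we apply Lemma~\ref{lm:Poincare} to $\psi(\cdot,X)$ for almost
every $X$, and we use that $F_\eps(k_\sigma^2)\leq F_\eps(\mu_\sigma h)\leq
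CF_\eps(h)$. Together with Lemma~\ref{lm:apriori} this gives
\[
  \big|\langle\psi,(\Hs-H_\eps)\psi\rangle\big|
  \leq\frac{C}{|\ln\eps|}\,\langle\psi,F_\eps(H_0)\psi\rangle
  \leq\alpha_\eps\,\langle\psi,(\Hs+z_0)\psi\rangle
\]
with $\alpha_\eps=O(1/|\ln\eps|)$. Thus, on the common domain $D(H_0)$,
\[
  (1-\alpha_\eps)(\Hs+z_0)\leq H_\eps+z_0\leq(1+\alpha_\eps)(\Hs+z_0).
\]
For $\alpha_\eps<1$ it follows that $H_\eps+z_0$ is positive and invertible. Since
inversion reverses the order of positive self-adjoint operators,
\[
  (1+\alpha_\eps)^{-1}(\Hs+z_0)^{-1}\leq(H_\eps+z_0)^{-1}
  \leq(1-\alpha_\eps)^{-1}(\Hs+z_0)^{-1}.
\]
By Proposition~\ref{prop:sep}, both bounds are of the form $R+O(\eta_\eps)$.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec6}

\noindent\emph{Step 1. For large $z_0$, \eqref{R} and \eqref{conv} hold without
the assumption $c_\sigma\neq0$.}

Define $H_\eps^\pm$ by replacing each $V_\sigma$ that has $c_\sigma=0$ with
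$V_\sigma\pm a_\sigma\one_{\{|r|\leq1\}}$. The new potentials have the integrals
$\pm\pi a_\sigma$, which are non-zero and less than $2\pi a_\sigma$. So $\JJ$ and
$\Theta(z)$ are unchanged, and for large $z_0$ Proposition~\ref{prop:comp} applies
to $H_\eps^+$ and $H_\eps^-$ with one and the same $R$. For small $\eps$ the
coupling constants are positive. Hence $H_\eps^+\leq H_\eps\leq H_\eps^-$ and
\[
  (H_\eps^-+z_0)^{-1}\leq(H_\eps+z_0)^{-1}\leq(H_\eps^++z_0)^{-1},
\]
which proves \eqref{conv} for $H_\eps$.

\medskip
\noindent\emph{Step 2. Definition of $H$ and norm resolvent convergence.}

By \eqref{R}, the bounded self-adjoint operator $R$ is positive and injective.
Therefore $H:=R^{-1}-z_0$ is self-adjoint on the range of $R$, and $H\geq-z_0$.
Let $z\in\C$ and $\zeta:=z-z_0$. From $(H+z)R=1+\zeta R$ we see that $z\in\rho(H)$
if and only if $1+\zeta R$ is invertible, and that in this case
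\begin{equation}\label{shift}
  (H+z)^{-1}=R(1+\zeta R)^{-1},\qquad(1+\zeta R)^{-1}=1-\zeta(H+z)^{-1}.
\end{equation}
The same is true with $H_\eps$ and $(H_\eps+z_0)^{-1}$ in place of $H$ and $R$. By
\eqref{conv}, every $z\in\rho(H)$ thus belongs to $\rho(H_\eps)$ for small $\eps$,
and $(H_\eps+z)^{-1}=(H+z)^{-1}+O(\eta_\eps)$.

\medskip
\noindent\emph{Step 3. The resolvent formula.}

Let $z\in\rho(H_0)$. For $z=z_0$ the claim is the definition of $H$, so let
$\zeta=z-z_0\neq0$. On $D$ we have
\begin{equation}\label{Thetadiff}
  \Theta(z)=\Theta(z_0)+\zeta\,G(z)G(z_0)^* .
\end{equation}
Off the diagonal this is the resolvent identity for $H_0$. On the diagonal it is
the elementary integral
\[
  \frac{\zeta}{4\pi^2}\int
  \frac{\mathrm dk}{(k^2/\mu_\sigma+Q_\sigma+z)(k^2/\mu_\sigma+Q_\sigma+z_0)}
  =\frac{\mu_\sigma}{4\pi}\big[\ln(Q_\sigma+z)-\ln(Q_\sigma+z_0)\big].
\]
The operator $U:=(1+\zeta R_0(z_0))^{-1}=1-\zeta R_0(z)$ satisfies $G(z_0)U=G(z)$
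and $UG(z_0)^*=G(\overline z)^*$. With $Y:=\zeta\,G(z_0)^*\Theta(z_0)^{-1}$ and
$Z:=G(z)$, Equations \eqref{R} and \eqref{Thetadiff} therefore become
\[
  (1+\zeta R)\,U=1+YZ,\qquad\Theta(z)=(1+ZY)\,\Theta(z_0).
\]
Since $1+YZ$ is invertible if and only if $1+ZY$ is, we conclude that
$z\in\rho(H)$ if and only if $\Theta(z)$ is invertible. In that case, by
\eqref{shift} and \eqref{YZ},
\begin{align*}
  1-\zeta(H+z)^{-1}=U(1+YZ)^{-1}&=U-UY(1+ZY)^{-1}Z\\
  &=1-\zeta R_0(z)-\zeta\,G(\overline z)^*\,\Theta(z)^{-1}G(z).
\end{align*}
This is \eqref{Krein}, and the theorem is proved.\hfill$\square$

\end{document}
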